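\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\veps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ex}{ex}

\title{Induced rational exponents: small bicliques and\\ optimal bounds in locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Gao, Li, and Liu realized every rational $q\in(1,2)$ as the induced Tur\'an exponent of a finite family in $K_{s,s}$-free graphs. We realize $q$ by one connected bipartite graph $H$, with control over both small and large $s$. For $s=2$ and $s=3$ we obtain every rational $q\le 2-1/s$, which is the whole possible range. For larger $s$ we reach the best exponent known for $K_{s,s}$-free graphs. The constant in our upper bound is polynomial in $s$, and the degree of the polynomial is optimal up to an absolute factor among bounds valid for all $n$. For the $(c,t)$-sparse graphs of Fox, Nenadov, and Pham, we show that the maximum size of an $n$-vertex graph with no induced $H$ is $\Theta(t^{2-q}n^q)$, which is sharp in both $n$ and $t$.
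\end{abstract}

\section{Introduction}

Write $\ex(n,H)$ for the largest size of an $n$-vertex graph with no subgraph isomorphic to $H$. The \emph{induced Tur\'an number} $\ex^*(n,H,s)$ is the largest size of an $n$-vertex graph that has no $K_{s,s}$ as a subgraph and no $H$ as an induced subgraph. The same notation is used for a family in place of $H$. Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST} studied this function systematically, and showed that several classical upper bounds on $\ex(n,H)$ persist for it. Here we ask which exponents it can have, for which $s$, and with what dependency on $s$.

\subsection{Rational exponents}

Erd\H{o}s and Simonovits conjectured that each rational $q\in(1,2)$ satisfies $\ex(n,H)=\Theta(n^q)$ for some graph $H$. Bukh and Conlon~\cite{BC} proved this with a finite family in place of $H$. The conjecture itself was settled in 2026 by a proof due to the model GPT-6 Astra~\cite{AB}. We follow the account of that proof by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake, and Yepremyan~\cite{REC}.

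In the induced setting, Dong, Gao, Li, and Liu~\cite[Theorem 1.2]{DGLL} found, for each $q=a/b\in(1,2)$, a family $\mathcal H$ of at most $2^a$ bipartite graphs with $\ex^*(n,\mathcal H,s)=\Theta_s(n^q)$. They conjectured that one graph suffices. Jiang and Longbrake~\cite{JL} verified this for $q=2-a/b$ with $b\ge\max\{a,(a-1)^2\}$. The lower bound in~\cite{DGLL} needs $s$ to be large in terms of the forbidden graphs, and the upper bound is exponential in $s$.

Our first result proves their conjecture in a form that removes both limitations. Put
\[
s_0(q)=\begin{cases}
2&\text{if }1<q\le 3/2,\\
3&\text{if }3/2<q\le 5/3,\\
5&\text{if }5/3<q\le 7/4,\\
\lceil q/(2-q)\rceil&\text{if }7/4<q<2.
\end{cases}
\]

\begin{theorem}\label{thm:main}
For every rational $q\in(1,2)$ there is a connected bipartite graph $H_q$, on $h=h(q)\ge5$ vertices, such that for all $n\ge s\ge s_0(q)$,
\[
\Omega_q\bigl(s^{2-q}n^q\bigr)\le \ex^*(n,H_q,s)\le O_q\bigl(s^{(3h+1)(2-q)}n^q\bigr).
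\]
\end{theorem}

The K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} gives $\ex^*(n,H,s)\le\ex(n,K_{s,s})=O_s(n^{2-1/s})$. So the first two values of $s_0$ are best possible, and we get a classification.

\begin{corollary}
Let $s\in\{2,3\}$ and let $q\in(1,2)$ be rational. There is a bipartite graph $H$ with $\ex^*(n,H,s)=\Theta(n^q)$ if and only if $q\le2-1/s$.
\end{corollary}

For $s\ge4$, the best exponents that we know in lower bounds for $\ex(n,K_{s,s})$ are $5/3$ when $s=4$, and $\max\{7/4,\,2-2/(s+1)\}$ when $s\ge5$ (see~\cite{BP}). Theorem~\ref{thm:main} realizes every rational up to and including these values. Lowering $s_0(q)$ for any $q>5/3$ would therefore be progress on the Zarankiewicz problem.

\subsection{Locally sparse graphs}

Following Fox, Nenadov, and Pham~\cite{FNP}, a graph is \emph{$(c,t)$-sparse} if any two vertex sets $A,B$ with $|A|,|B|\ge t$ satisfy $e(A,B)\le(1-c)|A||B|$. Here $A$ and $B$ may overlap, and $e(A,B)$ counts ordered pairs. Let $\ex^*_c(n,H,t)$ be the largest size of an $n$-vertex $(c,t)$-sparse graph with no induced $H$. Upper bounds of the shape $O(t^{2-q}n^q)$ were proved in~\cite{FNP} for trees and for bipartite graphs with bounded degrees on one side. Ding, Gao, Liu, Luan, and Sun~\cite{DGLLS} proved one for even cycles. We obtain a tight result for every rational exponent.

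\begin{theorem}\label{thm:sparse}
Let $q\in(1,2)$ be rational and let $c\in(0,1)$. There is $t_0=t_0(q,c)$ such that for all $n\ge t\ge t_0$,
\[
\ex^*_c(n,H_q,t)=\Theta_{q,c}\bigl(t^{2-q}n^q\bigr).
\]
The upper bound holds for all positive integers $n$ and $t$.
\end{theorem}

\subsection{The dependency on $s$}

One might hope that the lower bound in Theorem~\ref{thm:main} is also an upper bound for all $n\ge s$. This is false, for a Ramsey-theoretic reason. For bipartite $H$ on at least five vertices and $s\ge2$, let $\tau_H(s)$ be the largest $m$ with $\ex^*(m,H,s)\ge m^2/16$. This quantity determines the best constant that works for all $n$.

\begin{theorem}\label{thm:tau}
For every rational $q\in(1,2)$ and every $s\ge2$,
\[
\sup_n\frac{\ex^*(n,H_q,s)}{n^q}=\Theta_q\bigl(\tau_{H_q}(s)^{2-q}\bigr).
\]
Moreover, every bipartite graph $H$ on $h\ge5$ vertices satisfies $s^{h/4-o(1)}\le\tau_H(s)\le O_h(s^{3h+1})$ as $s\to\infty$.
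\end{theorem}

Thus the power of $s$ in the upper bound of Theorem~\ref{thm:main} is optimal up to an absolute factor. Also, no bipartite $H$ on five or more vertices has $\ex^*(n,H,s)=O_H(s^{2-q}n^q)$ uniformly in $n$ and $s$. We do not determine the dependency on $s$ when $n$ tends to infinity first; see Section~\ref{sec:remarks}.

\medskip\noindent\textbf{Methods.}
The graphs $H_q$ are those of~\cite{AB,REC}, and our upper bound follows the recursive outline of that proof. The distinction between light and critical walks is due to Conlon, Janzer, and Lee~\cite{CJL}. Scaling its thresholds by powers of $t$, strengthening the local sparsity first, and treating walks of length two separately are ideas from~\cite{DGLLS}. The obstacle to an induced recursion is that an edge of an auxiliary graph stands for many vertices of the host, all of which must avoid unwanted adjacencies. We handle this with a statement about labeled graphs which survives the recursion with no loss in $t$. For the lower bound, we run the random polynomial method of~\cite{BC} inside a norm graph.

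\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains some tools and defines $H_q$. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries and constructions}\label{sec:prelim}

The parameter $t$ is always a positive integer. We use the following form of the regularization lemma of Erd\H{o}s and Simonovits~\cite{ES}.

\begin{lemma}[{\cite[Lemma 4.2]{HMST}}]\label{lem:reg}
For $q\in(1,2)$ there is $K=K(q)$ such that, for every $M>0$, every $n$-vertex graph with at least $Mn^q$ edges has a non-empty subgraph $G'$ with $e(G')\ge\frac M4|V(G')|^q$ and $\Delta(G')\le K\delta(G')$.
\end{lemma}

A symmetric relation $\bowtie$ on a finite set $\cX$ is \emph{$(\veps,t)$-thin} if, whenever $A,B\subseteq\cX$ have size at most $t$, at most $\veps t^2$ pairs in $A\times B$ are related. A point may be related to itself.

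\begin{lemma}\label{lem:thin}
Let $\bowtie$ be $(\veps,t)$-thin. If $\mu,\nu\colon\cX\to[0,\kappa/t]$ each have total mass at most $\kappa$, then $\sum_{\xi\bowtie\xi'}\mu(\xi)\nu(\xi')\le\kappa^2\veps$.
\end{lemma}

\begin{proof}
Both $\mu/\kappa$ and $\nu/\kappa$ are convex combinations of functions $\mathbf 1_A/t$ with $|A|\le t$.
\end{proof}

A \emph{non-neighbor} of $v$ is a vertex distinct from $v$ and not adjacent to it. Given $\gamma\in(0,1/2]$, say that $v$ \emph{dominates} a set $W$ if it has fewer than $\gamma|W|$ non-neighbors in $W$. A graph is \emph{$(\gamma,t)$-porous} if each set of at least $t$ vertices is dominated by fewer than $t$ vertices. This property passes to induced subgraphs. We need two examples.
\begin{itemize}
\item A $K_{s,s}$-free graph is $(\frac1{2s},4s)$-porous. Indeed, $s$ vertices dominating $W$ have more than $|W|/2-s$ common neighbors.
\item A $(c,t)$-sparse graph is $(\frac c2,\max\{t,\lceil 2/c\rceil\})$-porous. Indeed, if $|W|\ge2/c$, then a vertex dominating $W$ has more than $(1-c)|W|$ neighbors in it.
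\end{itemize}
The next lemma is a variant of embedding results in~\cite{FNP,HMST}. We prove it because we need both the linear dependency on $t$ and the exponent $3h$.

\begin{lemma}\label{lem:dense}
For $h\ge2$ and $\veps\in(0,1)$ there is $C=C(h,\veps)$ such that the following holds. Every $(\gamma,t)$-porous graph with $N\ge C\gamma^{-3h}t$ vertices and at least $\veps N^2$ edges contains every $h$-vertex bipartite graph $H$ as an induced subgraph.
\end{lemma}

\begin{proof}
Put $\delta=\veps^h\gamma^{2h}/8$. Call an $h$-tuple of vertices \emph{poor} if its entries have fewer than $\delta N$ common neighbors. Let $U$ be the common neighborhood of $h$ independent uniformly random vertices, and let $X$ count the poor tuples in $U^h$. By convexity $\E|U|^h\ge\veps^{h^2}N^h$, while $\E X\le\delta^hN^h$. Hence some outcome has $2|U|^h\ge\veps^{h^2}N^h+(\veps^h/\delta)^hX$. For this outcome,
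\[
|U|\ge\veps^hN/2\qquad\text{and}\qquad X\le2(\gamma^{2h}/8)^h|U|^h.
\]

Let $I_j$ count the ordered $j$-tuples of distinct, pairwise non-adjacent vertices of $U$. Build such tuples greedily, always choosing a candidate that does not dominate the current candidate set. As $\gamma^{2h}|U|\ge2t$, for $j\le2h$ this gives
\[
I_j\ge\prod_{i=0}^{j-1}\frac{\gamma^i|U|}2\ge\Bigl(\frac{\gamma^h|U|}2\Bigr)^j.
\]
Since $I_h\le|U|^h$, there is $j\in(h,2h]$ with $I_j\ge\gamma^{2h}|U|I_{j-1}/4$. Choose one of these $I_j$ tuples $(v_1,\dots,v_j)$ uniformly at random. Its first $h$ entries form a poor tuple with probability at most $X|U|^{j-h}/I_j\le2^{1-h}\le1/2$.

Let $H$ have parts $A=\{1,\dots,|A|\}$ and $B$. For $b\in B$, start with the common neighborhood of the $v_i$ with $i\in N_H(b)$. Go through the other $i\in A$ in order, each time keeping only the non-neighbors of $v_i$, and call the final set $W_b$. A step \emph{fails} if the current set has size at least $t$ and $v_i$ dominates it. That set is determined by the entries other than $v_i$, so the step fails with probability at most $tI_{j-1}/I_j$. There are at most $h^2$ steps, and $h^2tI_{j-1}/I_j<1/2$ for large $C$.

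We can thus fix a tuple for which no step fails and the first $h$ entries are not poor. For large $C$ we have $\gamma^h\delta N\ge ht$, and so $|W_b|\ge\gamma^{|A|}\delta N$ for every $b$. Now embed the vertices of $B$ one at a time. Choose for $b$ a vertex of its current set that dominates none of the remaining sets, and restrict those sets to its non-neighbors. All sets keep size at least $\gamma^h\delta N\ge ht$, so the choice is always possible. Together with $v_1,\dots,v_{|A|}$, the chosen vertices induce $H$.
\end{proof}

We now recall the construction from~\cite{REC}. Let $F$ be a connected bipartite graph with parts $A,B$, and let $k\ge1$. To form $F_k$, replace every edge by a path of length $k$, and add two \emph{hubs}: a vertex $x$ joined to all of $A$ and a vertex $y$ joined to all of $B$. The graph $F_k$ is again connected and bipartite.

Suppose that $F$ has a set $R$ of \emph{roots}, possibly spanning edges. The roots of $F_k$ are $R$, the hubs, and the vertices on paths that replace edges inside $R$. The \emph{power} $F^\ell$ consists of $\ell$ copies of $F$ which share $F[R]$ and are otherwise disjoint. With these conventions,
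\begin{equation}\label{eq:commute}
(F_k)^\ell\cong(F^\ell)_k.
\end{equation}
Declare an edge rooted at one end to be a \emph{model for $1$}. If $F$ is a model for $\beta\in[1,2)$, declare $F_k$ to be a model for $1+\frac1{k+2-\beta}$. Write $e_F(U)$ for the number of edges of $F$ meeting $U$. Apart from (b), the following lemma is in~\cite[Section 2]{REC}.

\begin{lemma}\label{lem:model}
Every rational $q\in[1,2)$ has a model. Every model $F$ for $q$ has these properties.
\begin{itemize}
\item[\textup{(a)}] Each set $U$ of non-roots satisfies $|U|\le(2-q)e_F(U)$.
\item[\textup{(b)}] The non-roots of degree greater than $\lceil\frac1{2-q}\rceil$ form an independent set.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q=1+u/v>1$ in lowest terms. Put $k=\lceil v/u\rceil-1\ge1$ and $\beta=k+2-v/u\in[1,2)$. Then $q=1+\frac1{k+2-\beta}$, and $\beta$ has a smaller denominator than $q$. So a model exists by induction.

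Both properties hold for the rooted edge. Suppose that they hold for a model $F$ for $\beta$, and consider $F_k$. For a set $U$ of non-roots, let $U_0=U\cap V(F)$, and let $m$ be the number of replacement paths meeting $U$. Then $|U_0|\le(2-\beta)e_F(U_0)\le(2-\beta)m$. On each of these $m$ paths, the edges meeting $U$ outnumber the interior vertices in $U$. Counting also the edges to the hubs,
\[
|U|+m\le e_{F_k}(U)\le|U_0|+km\le(k+2-\beta)m=\frac m{q-1}.
\]
This gives (a). If $k=1$, then $\frac1{2-q}=\frac1{2-\beta}+1$ and every non-root gains exactly one neighbor, a hub. So (b) persists. If $k\ge2$, then $\lceil\frac1{2-q}\rceil=2$, and the non-roots of larger degree lie in $V(F)$, which is independent in $F_k$.
\end{proof}

For each rational $q\in(1,2)$, fix a model $F$ and set $H_q=F^\ell$, where $\ell\ge5$ is large enough for Theorem~\ref{thm:construction} below.

\section{Lower bounds}\label{sec:lower}

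The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:sparse} come from one construction.

\begin{theorem}\label{thm:construction}
Let $F$ be a model for $q\in(1,2)$, let $s_0=s_0(q)$, and let $\ell$ be sufficiently large. For every $n\ge2$ there is an $n$-vertex graph with $\Omega_F(n^q)$ edges that contains neither $F^\ell$ nor $K_{s_0,s_0}$ as a subgraph.
\end{theorem}

\subsection{Proof of the lower bounds assuming Theorem~\ref{thm:construction}}

We use clique blowups, as in~\cite[Proposition 1.4]{DGLL}. For $n\ge2m$, take the graph $G_0$ from Theorem~\ref{thm:construction} on $\lfloor n/m\rfloor$ vertices. Replace its vertices by $m$-cliques and its edges by complete bipartite graphs, and pad with isolated vertices. The resulting $n$-vertex graph $G$ has $\Omega_q(m^{2-q}n^q)$ edges.

Two vertices of one clique are adjacent and have the same other neighbors. A connected bipartite graph on at least three vertices has no such pair. An induced $H_q$ in $G$ would therefore meet each clique at most once, and give a copy of $H_q$ in $G_0$. So $G$ has no induced $H_q$.

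For Theorem~\ref{thm:main}, take $m=1$ if $s_0\le s<2s_0$, and $m=\lfloor s/(2s_0)\rfloor$ otherwise. In the second case, each side of a $K_{s,s}$ in $G$ would meet at least $2s_0$ cliques, which gives a $K_{s_0,s_0}$ in $G_0$. Thus $G$ is $K_{s,s}$-free.

For Theorem~\ref{thm:sparse}, the K\H{o}v\'ari--S\'os--Tur\'an theorem gives $t_0=t_0(q,c)\ge2$ such that the relation ``equal or adjacent'' on $V(G_0)$ is $(1-c,t_0)$-thin. Take $m=\lfloor t/t_0\rfloor$. A set of at least $t$ vertices of $G$ has at most a $1/t_0$ fraction of its vertices in any one clique. So $G$ is $(c,t)$-sparse by Lemma~\ref{lem:thin}.

The lower bound on the supremum in Theorem~\ref{thm:tau} follows by taking $n=\tau_{H_q}(s)$. The lower bound on $\tau_H(s)$ is the standard deletion argument. Put $\alpha=\lceil h/2\rceil\ge3$, $N=\lfloor(s/\log^2s)^{\alpha/2}\rfloor$ and $p=N^{-2/\alpha}$. The random graph $G(N,p)$ has at most $N/6$ copies of $K_\alpha$ and $o(N^2)$ edges in expectation. The probability that some two disjoint $s$-sets have no edge between them is at most $N^{2s}e^{-ps^2}=o(1)$. Fix an outcome with at most $N/2$ copies of $K_\alpha$, with $o(N^2)$ edges, and with no such pair of sets. Delete a vertex from each $K_\alpha$ and take the complement. This graph has at least $N/2$ vertices, density $1-o(1)$, no $K_{s,s}$, and no independent set of size $\alpha$. It has no induced $H$, so $\tau_H(s)\ge N/2\ge s^{h/4-o(1)}$.

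\subsection{Proof of Theorem~\ref{thm:construction}}

We need the following consequence of the Lang--Weil bound.

\begin{lemma}[{\cite[Section 2]{BC}}]\label{lem:LW}
For every $M$ there is $\ell_0$ such that the following holds for all sufficiently large primes $p$. Let $W,W'\subseteq\F_p^{M'}$, where $M'\le M$, each be the common zero set of at most $M$ polynomials of degree at most $M$. Then $|W\setminus W'|\le\ell_0$ or $|W\setminus W'|\ge p/2$.
\end{lemma}

Write $2-q=a/b$ and let $p$ be a large prime. Implicit constants depend only on $F$. We first choose a host graph $\Gamma$ with $V(\Gamma)\subseteq\F_p^D$, and write $N=p^D$.

If $q>7/4$, let $D=b$, let $\Gamma$ be the complete graph on $\F_p^D$, and put $\theta=0$.

If $q\le7/4$, put $r=\lceil b/a\rceil\in\{2,3,4\}$, $Q=p^b$, $D=rb$ and $\theta=1/r$. Let $\Gamma$ be the projective norm graph on $\F_{Q^{r-1}}\times\F_Q^*$. Distinct vertices $(X,x)$ and $(Y,y)$ are adjacent when $\operatorname{Nm}(X+Y)=xy$, where $\operatorname{Nm}$ is the norm to $\F_Q$. In coordinates over $\F_p$, this is a bounded number of polynomial equations of bounded degree. The graph $\Gamma$ has minimum degree at least $Q^{r-1}-2$ and is $K_{r,(r-1)!+1}$-free~\cite{ARS}. For $r=4$ and $Q\ge7$ it is also $K_{5,5}$-free~\cite{BP}. So it is $K_{s_0,s_0}$-free.

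In both cases $e(\Gamma)=\Omega(N^{2-\theta})$, and $g=D(2-q-\theta)$ is a non-negative integer.

\begin{claim}\label{cl:extend}
Each set $U$ of non-roots has a subset $U'$ such that any map $V(F)\setminus U\to V(\Gamma)$ extends to $O(N^{|U'|-\theta e_F(U')})$ embeddings of $F$ in $\Gamma$.
\end{claim}

\begin{poc}
If $\theta=0$, take $U'=U$. Otherwise, we first show that any $j\le r$ distinct vertices of $\Gamma$ have $O(Q^{r-j})=O(N^{1-j/r})$ common neighbors. This is known for $j=r$, and we use downward induction. Let $W$ be the common neighborhood of a $j$-set $S$. Each vertex of $W$ has $\Omega(Q^{r-1})$ neighbors outside $S$. Each of the at most $Q^r$ vertices outside $S$ has $O(Q^{r-j-1})$ neighbors in $W$. Double counting gives $|W|=O(Q^{r-j})$.

Starting from $U$, repeatedly remove a vertex with at least $r$ neighbors outside the current set, and let $U'$ be what remains. Embedded in this order, each removed vertex has $O(1)$ possible images. Next embed $U'$, starting with its vertices of degree greater than $r$. These are independent by Lemma~\ref{lem:model}(b), so each has fewer than $r$ previously embedded neighbors. The other vertices have at most $r$ neighbors in all. Thus each vertex of $U'$ has $O(N^{1-j/r})$ possible images, where $j\le r$ is its number of previously embedded neighbors. These numbers $j$ sum to $e_F(U')$.
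\end{poc}

Put $m=D|R|+1$ and $d_0=\max\{m\,e(F),s_0^2\}$. Let $f$ be a tuple of $g$ independent uniformly random polynomials over $\F_p$, in $2D$ variables and of degree at most $d_0$. Call $(u,v)$ an \emph{arc} if $uv\in E(\Gamma)$ and $f(u,v)=0$. By interpolation, the values of $f$ at any $d_0$ distinct points are independent and uniform. So any $i\le d_0$ distinct ordered edges of $\Gamma$ are all arcs with probability $p^{-gi}=N^{-(2-q-\theta)i}$.

Direct all edges of $F$ from one part to the other, in either of the two ways. For an injection $\psi\colon R\to V(\Gamma)$, let $X_\psi$ count the embeddings of $F$ that extend $\psi$ and send all directed edges to arcs. We claim that
\begin{equation}\label{eq:moment}
\E X_\psi^m=O(1).
\end{equation}
Expand the left side as a sum over $m$-tuples $(\phi_1,\dots,\phi_m)$ of embeddings in $\Gamma$ extending $\psi$. Given $\phi_1,\dots,\phi_{i-1}$, let $U$ be the set of non-roots that $\phi_i$ maps outside their images. There are $O(1)$ choices for $U$ and for $\phi_i$ outside $U$. The embedding $\phi_i$ requires at least $e_F(U)\ge e_F(U')$ new arcs. By Claim~\ref{cl:extend} and Lemma~\ref{lem:model}(a), summing over $\phi_i$ contributes a factor of at most
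\[
\sum_UO\bigl(N^{|U'|-\theta e_F(U')}\cdot N^{-(2-q-\theta)e_F(U')}\bigr)=O(1).
\]
This proves \eqref{eq:moment}.

The embeddings counted by $X_\psi$ form a set $W\setminus W'$ as in Lemma~\ref{lem:LW}, with $M=O(1)$. Here $W$ imposes the equations for the arcs. The set $W'$ is a bounded union of affine subspaces, which excludes coinciding vertices and points outside $V(\Gamma)$. Hence \eqref{eq:moment} and Markov's inequality give $\PP(X_\psi>\ell_0)=O(p^{-m})$. Over both directions, the expected number of $\psi$ with $X_\psi>\ell_0$ is $O(N^{|R|}p^{-m})=O(1/p)$.

Split $V(\Gamma)$ into two parts uniformly at random, and keep as edges the arcs from the first part to the second. The expected number of edges is $\Omega(N^q)$. Delete one vertex from the image of each $\psi$ with $X_\psi>\ell_0$, at an expected cost of $O(N/p)$ edges. As $F^\ell$ is connected, the remaining subgraph of $\Gamma$ is $F^\ell$-free for every $\ell>\ell_0$.

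If $q\le7/4$, this subgraph is already $K_{s_0,s_0}$-free. If $q>7/4$, the expected number of copies of $K_{s_0,s_0}$ in it is at most $N^{2s_0-(2-q)s_0^2}\le N^q$, since $(2-q)(s_0+1)\ge2$. Keep each edge independently with a small constant probability, and delete an edge from each surviving copy. In expectation, $\Omega(N^q)$ edges remain.

Bertrand's postulate and padding with isolated vertices now cover all large $n$. For bounded $n$, a single edge suffices. This proves Theorem~\ref{thm:construction}.

\section{Upper bounds}\label{sec:upper}

The \emph{elements} of a graph are its vertices and edges. Two distinct elements form a \emph{free pair} unless they are adjacent vertices, or an edge and one of its ends. In a tree, the members of a free pair are separated by a vertex distinct from both.

Let $\bowtie$ be an $(\veps,t)$-thin relation on $\cX$. An \emph{$L$-labeling} of a graph $G$ assigns to each element $\sigma$ a set $\lambda(\sigma)\subseteq\cX$ of size at most $L$, so that each $\xi\in\cX$ lies in the labels of
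\begin{itemize}
\item at most $L$ vertices,
\item at most $Lt$ edges, and
\item at most $L$ edges at any one vertex.
\end{itemize}
Elements $\sigma,\sigma'$, possibly equal, \emph{clash} if $\xi\bowtie\xi'$ for some $\xi\in\lambda(\sigma)$ and $\xi'\in\lambda(\sigma')$. A homomorphism $F\to G$ is \emph{clean} if no free pair of $F$ is mapped to clashing elements. Walks are regarded as homomorphisms from paths.

Call $F$ \emph{$q$-robust} if for every $L$ there are $C,\veps>0$ with the following property. For every $t$ and every $(\veps,t)$-thin relation, each $L$-labeled graph with $n\ge1$ vertices and at least $Ct^{2-q}n^q$ edges admits a clean homomorphism from $F$.

\begin{theorem}\label{thm:step}
Let $F$ be a connected bipartite graph with at least one edge, and let $k\ge1$ and $\beta\in[1,2)$. If $F$ is $\beta$-robust, then $F_k$ is $q$-robust for $q=1+\frac1{k+2-\beta}$.
\end{theorem}

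We first derive the upper bounds from Theorem~\ref{thm:step}, and then prove it in Sections~\ref{sec:setup}--\ref{sec:many}.

\subsection{Proof of the upper bounds assuming Theorem~\ref{thm:step}}\label{sec:deduce}

The star $K_{1,\ell}$ is $1$-robust. Indeed, a graph with at least $tn$ edges has a vertex of degree at least $t$. Map the center there, and map the leaves to independent uniformly random neighbors. By Lemma~\ref{lem:thin}, each free pair clashes with probability at most $L^2\veps$, and a union bound applies for small $\veps$. By \eqref{eq:commute} and Theorem~\ref{thm:step}, it follows that $H_q$ is $q$-robust. Let $C,\veps$ be its constants for $L=1$, and let $h=|V(H_q)|$.

Let $G$ be an $n$-vertex $(\gamma,t)$-porous graph with no induced $H_q$. We show that
\begin{equation}\label{eq:porous}
e(G)=O_q\bigl((\gamma^{-3h}t)^{2-q}n^q\bigr).
\end{equation}
Put $T=\lceil C'\gamma^{-3h}t\rceil$, where $C'$ is large in terms of $h$ and $\veps$. If $n<2T$, then $e(G)\le n^2\le(2T)^{2-q}n^q$. Otherwise, Lemma~\ref{lem:dense} shows that any $2T$ vertices span at most $\veps T^2/4$ edges. As $T+\veps T^2/2\le\veps T^2$, the relation ``equal or adjacent'' on $V(G)$ is $(\veps,T)$-thin. Label each vertex $v$ by $\{v\}$ and each edge by the empty set. A clean homomorphism from $H_q$ is then an induced embedding. Hence $e(G)<CT^{2-q}n^q$, proving \eqref{eq:porous}.

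Applying \eqref{eq:porous} to the two examples of porous graphs gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:sparse}. The bound $\tau_H(s)=O_h(s^{3h+1})$ follows directly from Lemma~\ref{lem:dense}.

Finally, let $\tau=\tau_{H_q}(s)$, and let $G$ be $K_{s,s}$-free with no induced $H_q$. Then $G$ is $(1/2,\tau+1)$-sparse. Otherwise, averaging gives sets $A,B$ of size $\tau+1$ with $e(A,B)>(\tau+1)^2/2$. Their union has $m>\tau$ vertices and spans more than $m^2/16$ edges, contrary to the definition of $\tau$. So Theorem~\ref{thm:sparse} gives the remaining bound in Theorem~\ref{thm:tau}.

\subsection{Setting up the proof of Theorem~\ref{thm:step}}\label{sec:setup}

Fix $L$. Let $K=K(q)$ be as in Lemma~\ref{lem:reg}, and put $\eta=1/(4k(k+2)K^{k+2})$. We take $C$ large and $\veps$ small in terms of $F,k,\beta,L$. Implicit constants depend only on these four parameters. We write $o(1)$ for a quantity that tends to $0$ with $\veps$, uniformly in the graph, the labeling, the relation and $t$.

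Start with an $L$-labeled graph having at least $2Ct^{2-q}n^q$ edges. By Lemma~\ref{lem:reg}, we may pass to a subgraph $G$, whose order we again call $n$, with maximum degree $d$ and
\begin{equation}\label{eq:degree}
\delta(G)\ge d/K,\qquad d\ge Ct^{2-q}n^{q-1}.
\end{equation}
Since $n\ge d$, this implies $d\ge t$. We seek a clean homomorphism $F_k\to G$.

\begin{claim}\label{cl:clean}
For $i\le k+2$, all but $O(\veps nd^i)$ walks of length $i$ in $G$ are clean.
\end{claim}

\begin{poc}
Fix a free pair $\sigma,\sigma'$ of the path, and fix the image of a vertex separating them. Suppose that the half containing $\sigma$ has length $m$. Let $\mu(\xi)$ be $d^{-m}$ times the number of images of this half that put $\xi$ in the label of $\sigma$. The step that reaches $\sigma$ has at most $L$ choices, so $\mu(\xi)\le L/d\le L/t$. The total mass of $\mu$ is at most $L$. Define $\nu$ in the same way for $\sigma'$. By Lemma~\ref{lem:thin}, at most $L^2\veps d^i$ of the walks make this pair clash. Now sum over the image of the separating vertex and over the free pairs.
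\end{poc}

We define two notions by induction on the length $j\ge1$ of a walk. It is \emph{admissible} if all its proper subwalks of positive length are light. It is \emph{light} if it is admissible and at most $t^{j-1}$ admissible walks of length $j$ have the same first and last vertices. An admissible walk that is not light is \emph{critical}. These notions are invariant under reversal, and every walk of length one is light. We will repeatedly use that
\begin{equation}\label{eq:light}
\text{at most $t^{j-1}$ light walks of length $j$ go from one given vertex to another.}
\end{equation}
We split into two cases, according to whether some $j\in[2,k]$ has at least $\eta nd^j$ critical walks of length $j$.

\subsection{There are few critical walks}\label{sec:few}

Suppose that no such $j$ exists. Consider the clean walks of length $k+2$ in which all subwalks of lengths $1,\dots,k$ are light. A shortest non-light subwalk is critical. So Claim~\ref{cl:clean} shows that their number is at least
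\[
n(d/K)^{k+2}-O(\veps nd^{k+2})-k(k+2)\eta nd^{k+2}\ge\tfrac12n(d/K)^{k+2}.
\]
Choose vertices $x_0,y_0$ so that the set $\cW$ of such walks $x_0w_0w_1\cdots w_ky_0$ has size at least $d^{k+2}/(2K^{k+2}n)$. The \emph{label} of a member of $\cW$ is the union of the labels of $w_1,\dots,w_{k-1}$ and of the edges $w_0w_1,\dots,w_{k-1}w_k$. It has size at most $2kL$.

\begin{claim}\label{cl:private}
Each $\xi\in\cX$ lies in the labels of at most $3kLt^k$ members of $\cW$. At most $3kLt^{k-1}$ of them have any prescribed value of $w_0$, and the same holds for $w_k$.
\end{claim}

\begin{poc}
Apply \eqref{eq:light} on both sides of the element whose label contains $\xi$. For $1\le i\le k-1$, prescribing $w_i$ leaves at most $t^it^{k-i}=t^k$ walks, and at most $t^{k-1}$ if $w_0$ is prescribed too. There are at most $L$ relevant values of $w_i$.

For $0\le i\le k-1$, prescribing $(w_i,w_{i+1})$ leaves at most $t^it^{k-i-1}=t^{k-1}$ walks, and there are at most $2Lt$ relevant ordered edges. Suppose that $w_0$ is prescribed too. If $i\ge1$, then each ordered edge leaves at most $t^{k-2}$ walks. If $i=0$, then only $L$ edges are relevant. Summing over $i$ proves the bounds, and the case of $w_k$ is symmetric.
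\end{poc}

We build a bipartite graph $G'$ between disjoint copies of $N(x_0)$ and $N(y_0)$. At most $t^{k-1}$ members of $\cW$ share a given pair $(w_0,w_k)$. Independently for each pair, select at most one of them, so that each is selected with probability $t^{1-k}$.

Condition on a walk $W$ being selected. By Claim~\ref{cl:private}, the expected number of other selected walks whose labels meet that of $W$ is at most $6k^2L^2t$. The expected number that also have the same $w_0$ or the same $w_k$ is at most $12k^2L^2$. Discard $W$ if either count exceeds four times its bound. This happens with conditional probability at most $1/2$.

Each surviving walk gives an edge $w_0w_k$ of $G'$, which receives the label of that walk. Give a vertex $w$ on the first side the label $\lambda(w)\cup\lambda(x_0w)$, and a vertex $w$ on the second side the label $\lambda(w)\cup\lambda(wy_0)$. This is a $49k^2L^2$-labeling of $G'$. By \eqref{eq:degree}, we have $(d/t)^{k+2-\beta}\ge Cn/t$. So for some outcome,
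\[
e(G')\ge\tfrac12t^{1-k}|\cW|\ge\frac{C}{4K^{k+2}}\,t^{2-\beta}d^\beta,
\qquad\text{while}\qquad|V(G')|\le2d.
\]
As $F$ is $\beta$-robust, it has a clean homomorphism to $G'$. Since $F$ is connected, we may assume by symmetry that $A$ goes to the first side and $B$ to the second. Mapping the hubs to $x_0,y_0$ and expanding the edges into their walks gives a homomorphism $F_k\to G$.

To see that it is clean, assign each vertex of $F$ and its edge to a hub to that vertex. Assign the edges and interior vertices of a replacement path to the edge that it replaces. Take a free pair of $F_k$. If its members are assigned to a free pair of $F$, then they do not clash, by the definition of the labels on $G'$. Otherwise, they both lie on the path from $x$ to $y$ through the replacement path of some edge of $F$. That path is mapped to a member of $\cW$, which is clean. This completes the first case.

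\subsection{There are many critical walks}\label{sec:many}

Suppose now that, for some $j\in[2,k]$, the set $\cC$ of critical walks of length $j$ has $|\cC|\ge\eta nd^j$. We construct a random map on $F_k$ and show that it is a clean homomorphism with positive probability.

The following notion keeps track of the randomness left after conditioning. Put $\kappa=\veps^{-1/4}$. A random element $X$ of $G$ is \emph{diffuse given} a random variable $Y$ if there is a function $\chi=\chi(X,Y)\in[0,1]$ with $\E\chi=1-o(1)$ such that
\[
\E\bigl[\chi\,\mathbf 1_{\{\xi\in\lambda(X)\}}\bigm|Y\bigr]=O(\kappa/t)
\qquad\text{for all $\xi\in\cX$ and all values of $Y$.}
\]
We allow $X$ to be undefined, in which case its label is empty. Diffuseness depends only on the joint law of $X$ and $Y$.

\begin{claim}\label{cl:diffuse}
The following statements hold.
\begin{itemize}
\item[\textup{(a)}] If $X$ is diffuse given $(Y,Y')$, then it is diffuse given $Y$. The converse holds if $X$ and $Y'$ are independent given $Y$.
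\item[\textup{(b)}] If $X,X'$ are independent and diffuse given $Y$, then they clash with probability $o(1)$.
\item[\textup{(c)}] Let $X$ be a vertex, and let $Y$ take at most $M$ values and determine a neighbor $v$ of $X$. If each value of $(X,Y)$ has probability $O(1/(Mt))$, then $X$ and the edge $vX$ are diffuse given $Y$.
\end{itemize}
\end{claim}

\begin{poc}
For (a), replace $\chi$ by $\E[\chi\mid X,Y]$ in one direction, and keep $\chi$ in the other. For (b), let $\chi,\chi'$ be the two functions. The probability of a clash is at most $\E(1-\chi)+\E(1-\chi')+\E[\chi\chi'\mathbf 1_{\mathrm{clash}}]$. Conditioning on $Y$ and using Lemma~\ref{lem:thin}, the last term is $O(\kappa^2\veps)=o(1)$.

For (c), let $\chi$ indicate that the value of $Y$ has probability at least $1/(\kappa M)$. Then $\E\chi\ge1-1/\kappa$. Given such a value, each value of $X$ has probability $O(\kappa/t)$. At most $L$ values of $X$ put $\xi$ in $\lambda(X)$, and at most $L$ put it in $\lambda(vX)$.
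\end{poc}

Call a pair $(a,z)$ of vertices \emph{heavy} if more than $t^{j-1}$ admissible walks of length $j$ go from $a$ to $z$. A \emph{random connection} of a heavy pair is a uniformly random one of these walks. The \emph{inner} elements of a path or walk are all its elements except the two end vertices.

\begin{claim}\label{cl:connection}
In a random connection, each inner vertex takes any given value with probability at most $1/t$. Each inner element has any given $\xi$ in its label with probability at most $2L/t$.
\end{claim}

\begin{poc}
By \eqref{eq:light}, prescribing one inner vertex leaves at most $t^{j-2}$ walks. This handles the vertices. It also handles the first and last edges, since at most $L$ edges at either end have $\xi$ in their labels. Prescribing any other ordered edge leaves at most $t^{j-3}$ walks, and at most $2Lt$ ordered edges have $\xi$ in their labels.
\end{poc}

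Let $P=v_0v_1\cdots v_j$ be uniform in $\cC$. Given $P$, let $P'=u_0u_1\cdots u_j$ be a random connection of $(v_0,v_j)$. Then $P'$ is also uniform in $\cC$, and $P,P'$ are independent given their common ends. By Claim~\ref{cl:clean}, each is clean with probability $1-O(\veps)$. We record three facts.
\begin{itemize}
\item[(F1)] \emph{Both $u_{j-1}$ and $u_{j-1}u_j$ are diffuse given $(v_1,u_j)$.} They are diffuse given $P$, by Claim~\ref{cl:connection}.
\item[(F2)] \emph{Both $u_j$ and $u_{j-1}u_j$ are diffuse given $(v_1,u_{j-1})$.} The walk $Y=v_1u_0u_1\cdots u_{j-1}$ takes at most $nd^j$ values. Each value of $(v_1,P')$ has probability at most $1/(t|\cC|)$, by Claim~\ref{cl:connection}. Now apply Claim~\ref{cl:diffuse}(c) and (a).
\item[(F3)] \emph{Both $v_0$ and $v_1v_0$ are diffuse given $v_1$.} Apply Claim~\ref{cl:diffuse}(c) and (a) with $Y=v_1\cdots v_j$ and $M=nd^{j-1}$, using $d\ge t$.
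\end{itemize}

Call a triple $(v,a,z)$ with $va\in E(G)$ \emph{good} if $(a,z)$ is heavy and, with probability at least $1-\sqrt\veps$, its random connection is clean and has no inner element clashing with $v$ or $va$.

\begin{claim}\label{cl:good}
Given $P$, sample $v_0'$ from the conditional law of $v_0$ given only $v_1$. Then $(v_1,v_0',v_j)$ is good with probability at least $\eta/256$.
\end{claim}

\begin{poc}
By Claim~\ref{cl:connection} and Lemma~\ref{lem:thin}, the probability that inner elements of $P$ and $P'$ clash is $O(\veps)$. Both $v_1$ and $v_1v_0$ are inner elements of $P$. So Markov's inequality shows that $(v_1,v_0,v_j)$ is good with probability $1-O(\sqrt\veps)\ge1/2$.

For $W=w_0\cdots w_j\in\cC$, we have
\[
\PP(v_0'v_1\cdots v_j=W)=\PP(v_0=w_0\mid v_1=w_1)\cdot\PP(v_1\cdots v_j=w_1\cdots w_j).
\]
The first factor is below $1/(8d)$ for at most $|\cC|/8$ walks $W$. The second is below $1/(8nd^{j-1})$ for at most $|\cC|/8$ walks. Hence at least $|\cC|/4$ walks have $(w_1,w_0,w_j)$ good and probability at least $1/(64nd^j)$. Summing over them proves the claim.
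\end{poc}

For an edge $f=ab$ of $F$, with $a\in A$, let $Q_f$ consist of the first $j$ edges of its replacement path, starting at $a$. Let $z_f$ be the other end of $Q_f$, so that $z_f=b$ if $j=k$. Removing the inner elements of all the $Q_f$ from $F_k$ leaves two trees. One is the star $S_1$ with center $x$ and leaves $A$. The other is a tree $S_2$, which we root at $y$. Its deepest level is $Z=\{z_f:f\in E(F)\}$, and each of its vertices has a descendant in $Z$, possibly itself.

First sample $v_1$. Conditionally on $v_1$, define a random map $\phi$ on the two trees independently. On each tree it is the tree-indexed Markov chain with the following law on every edge.
\begin{itemize}
\item On $S_2$, an edge has the law of $(u_{j-1},u_j)$ given $v_1$. The vertices at even distance from $Z$ play the role of $u_j$.
\item On $S_1$, an edge $(x,a)$ has the law of $(v_1,v_0)$ given $v_1$ if $j\ge3$, and the law of $(u_1,u_0)$ given $v_1$ if $j=2$.
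\end{itemize}
The distinction is needed because, when $j=2$, the image of $Z$ lies in the neighborhood of $v_1$, so $v_1$ cannot serve as a hub. Finally, independently for each $f=ab$, map $Q_f$ to a random connection of $(\phi(a),\phi(z_f))$ if this pair is heavy. Otherwise, leave its inner elements undefined.

Let $\cE$ be the event that $(v_1,\phi(a),\phi(z))$ is good for all $a\in A$ and $z\in Z$. On $\cE$, the map $\phi$ is a homomorphism $F_k\to G$.

\begin{claim}\label{cl:E}
We have $\PP(\cE)\ge(\eta/256)^{|A||Z|}$.
\end{claim}

\begin{poc}
Fix $a\in A$, and let $\cE_a$ be the event that the triples involving $a$ are all good. Given $v_1$, $\phi(x)$ and $\phi|_{S_2}$, the images of $A$ are independent and identically distributed. So Jensen's inequality gives $\PP(\cE)\ge\PP(\cE_a)^{|A|}$.

Now condition on $v_1$ and $\phi(a)$. For a vertex $w$ of $S_2$, let $m_w$ be its number of descendants in $Z$. Let $\pi_w$ be the probability, given also $\phi(w)$, that a specified one of them gives a good triple. This does not depend on the descendant, as they all have the same depth. We claim that all of them give good triples with conditional probability at least $\pi_w^{m_w}$. This is clear for $w\in Z$. For any other $w$, induction, the Markov property and Jensen's inequality bound that probability below by
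\[
\prod_{w'\text{ child of }w}\E\bigl[\pi_{w'}^{m_{w'}}\bigm|\phi(w)\bigr]\ge\prod_{w'}\pi_w^{m_{w'}}=\pi_w^{m_w}.
\]
Take $w=y$ and average over all the conditioning. Each triple $(v_1,\phi(a),\phi(z))$ has the law of $(v_1,v_0',v_j)$. So Jensen's inequality and Claim~\ref{cl:good} give $\PP(\cE_a)\ge(\eta/256)^{|Z|}$.
\end{poc}

\begin{claim}\label{cl:tree}
Let $w$ be a vertex of $S_1$ or $S_2$, and let $\sigma\ne w$ be an element of the same tree. Then $\phi(\sigma)$ is diffuse given $(v_1,\phi(w))$, unless $j\ge3$, $w\in A$ and $\sigma\in\{x,xw\}$.
\end{claim}

\begin{poc}
Let $w'$ be the last vertex before $\sigma$ on the way from $w$ to $\sigma$, where $w'=w$ is allowed. Then $\phi(\sigma)$ is diffuse given $(v_1,\phi(w'))$. In $S_2$ this is (F1) or (F2). In $S_1$ with $j=2$, it follows from the same facts by reversing both walks, which fixes $v_1$ and preserves their joint law. In $S_1$ with $j\ge3$, we have $w'=x$ outside the excluded case, and (F3) applies. By the Markov property, $\phi(\sigma)$ and $\phi(w)$ are independent given $(v_1,\phi(w'))$. Now apply Claim~\ref{cl:diffuse}(a) in both directions.
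\end{poc}

It remains to show that, for each free pair $\sigma,\sigma'$ of $F_k$, the probability that $\cE$ holds and their images clash is $o(1)$. In the first four cases below we bound the probability of a clash without reference to $\cE$, using Claim~\ref{cl:diffuse}(b).
\begin{enumerate}
\item \emph{Both lie in the same tree.} Let $w$ be a vertex separating them, which in $S_1$ is $x$. Their images are independent given $(v_1,\phi(w))$, and diffuse by Claim~\ref{cl:tree}.

\item \emph{We have $\sigma$ in $S_1$ and $\sigma'$ in $S_2$.} Their images are independent given $v_1$. They are diffuse given $v_1$ by Claims~\ref{cl:tree} and~\ref{cl:diffuse}(a), unless $j\ge3$ and $\sigma=x$. In that case the pair of images has the law of $(v_1,v_j)$, $(v_1,u_{j-1})$ or $(v_1,u_{j-1}u_j)$. The first is a free pair of $P$, which is clean with probability $1-o(1)$. In the other two, the entries are independent and diffuse given $(v_0,v_j)$, by Claim~\ref{cl:connection}.

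\item \emph{They are inner elements of different paths $Q_f$.} Given the images of both trees, their images are independent, and diffuse by Claim~\ref{cl:connection}.

\item \emph{The element $\sigma$ is inner in $Q_f$, where $f=ab$, and $\sigma'$ lies in a tree. Moreover $\sigma'\notin\{a,z_f\}$, and $\sigma'\notin\{x,xa\}$ if $j\ge3$.} Put $Y=(v_1,\phi(a),\phi(z_f))$. Given $Y$, the image of $\sigma$ is diffuse and independent of the images of both trees. The image of $\sigma'$ is also diffuse given $Y$. This follows from Claim~\ref{cl:tree} with $w=a$ or $w=z_f$, together with Claim~\ref{cl:diffuse}(a) and the independence of the two trees given $v_1$.

\item \emph{None of the above.} Then either both elements lie in one path $Q_f$, or $j\ge3$ and the pair consists of an inner element of $Q_f$ and one of $x,xa$. In the latter case $\phi(x)=v_1$. Condition on $v_1$ and the images of both trees. If $\cE$ holds, the definition of a good triple bounds the probability of a clash by $\sqrt\veps$.
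\end{enumerate}

There are $O(1)$ free pairs, and the bound in Claim~\ref{cl:E} does not depend on $\veps$. So for small $\veps$, with positive probability $\cE$ holds and no free pair clashes. Then $\phi$ is a clean homomorphism from $F_k$, which completes the proof of Theorem~\ref{thm:step}.

\section{Concluding remarks}\label{sec:remarks}

The theta graph $\Theta_\ell^m$, formed by $m$ internally disjoint paths of length $\ell$ with common ends, is an induced subgraph of $(K_{1,m})_{\ell-1}$. So the argument of Section~\ref{sec:deduce} also gives $\ex^*(n,\Theta_\ell^m,s)=O_{\ell,m}\bigl(s^{O(\ell m)}n^{1+1/\ell}\bigr)$ for $\ell,m\ge2$. The corresponding bound in~\cite{DGLL} is exponential in $s$.

Two questions remain. The first is the exact range of exponents for a given $s\ge4$. Reaching every rational $q\le2-1/s$ would require $\ex(n,K_{s,s})=\Theta(n^{2-1/s})$.

The second concerns the order of limits. The graphs that force a large power of $s$ in Theorem~\ref{thm:tau} have only polynomially many vertices in $s$. Our results place $\limsup_{n\to\infty}\ex^*(n,H_q,s)/n^q$ between $\Omega_q(s^{2-q})$ and $O_q(\tau_{H_q}(s)^{2-q})$, and we have not been able to decide whether the lower estimate is the truth.

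\end{document}
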